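\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{claim}[defi]{Claim}
\newtheorem{fact}[defi]{Fact}
\newtheorem{quest}{Question}

\newcommand{\supp}{\mathrm{supp}}
\newcommand{\res}{{\restriction}}

\title{Borel chromatic numbers of analytic graphs and iterated forcing with superperfect trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that after any countable support iteration of Miller forcing, the vertices of an analytic graph without perfect bicliques are covered by Borel independent sets from the ground model. For Laver forcing we prove the same for a class that contains all locally countable analytic graphs. The vertex set may be any Polish space. Excluding perfect cliques is not enough for either forcing: in ZFC there are a closed triangle-free graph with Borel chromatic number at least $\mathfrak d$, and a closed acyclic graph with Borel chromatic number at least $\mathfrak b$. This settles three questions of Banerjee and Gaspar.
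\end{abstract}

\section{Introduction}

This article is about the definable graphs that can still be colored with ground model Borel sets after Laver or Miller reals have been added.

A \emph{graph} on a Polish space $X$ is a symmetric irreflexive relation $G\subseteq X^2$. A set $A$ is \emph{$G$-independent} iff $A^2\cap G=\emptyset$. The \emph{Borel chromatic number} $\chi_B(G)$ is the least size of a cover of $X$ by Borel $G$-independent sets. These numbers were introduced in \cite{KST}, and their uncountable values were studied as cardinal characteristics in \cite{Ges} and \cite{GG}.

Banerjee and Gaspar \cite{BG} considered $F_\sigma$ graphs on compact totally disconnected spaces. Their main theorem says that the ground model Borel independent sets cover the space in the Miller model if the graph is locally countable. It says the same of the Laver model if the graph is \emph{$\ell$-unbounded}, which is a stronger requirement. Zapletal treated Miller forcing for closed graphs by way of the loose number of \cite{AZ}; see \cite[Example 3.61]{Zap}.

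Three questions were left in \cite{BG}. Can the assumptions on the space be removed? Is it enough that the graph has no perfect clique? Can the graph be analytic? It was conjectured there that compactness cannot be dispensed with.

We answer the first and third questions positively, so the conjecture fails, and we also weaken local countability. A \emph{perfect biclique} of $G$ is a pair of nonempty perfect sets $P,Q$ with $P\times Q\subseteq G$. We say that $G$ is \emph{covered by Borel functions} iff there are Borel maps $h_m:X\to X$, for $m\in\omega$, such that every edge $(x,y)$ satisfies $y=h_m(x)$ or $x=h_m(y)$ for some $m$. Theorem \ref{main} gives the covering property for analytic graphs on arbitrary Polish spaces:
\begin{itemize}
\item after iterated Miller forcing, if the graph has no perfect biclique;
\item after iterated Laver forcing, if the graph is covered by Borel functions.
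\end{itemize}
Both classes contain all locally countable analytic graphs. The first also contains, for instance, all analytic graphs without $4$-cycles.

The answer to the second question is negative, even for closed graphs on the Cantor space. Theorem \ref{examples} shows more. For Miller forcing it is not enough to exclude triangles, and for Laver forcing it is not enough to exclude all cycles. In particular the Miller theorem is false for Laver forcing. We deduce that omitting a given finite graph guarantees $\chi_B\leq\aleph_1$ in the Laver model exactly when that graph is a forest (Corollary \ref{forest}).

We use several earlier ideas. The decomposition of a condition into cells is Laver's \cite{Lav}. Sorting pairs of generic sequences by their first difference is familiar from work on iterated Sacks forcing \cite{Schr,Sch}. For a \emph{single} generic real, Spinas \cite{Spi} proved that finite Borel colorings of pairs have superperfect homogeneous sets, and canonization of equivalence relations on Laver trees is studied in \cite{KSZ}. Our treatment of Miller iterations uses idempotent ultrafilters, in the manner of Galvin and Glazer (see \cite{HS}) and of Gowers \cite{Gow}. The triangle-free example is inspired by the oscillation coding of Veli\v{c}kovi\'c and Woodin \cite{VW}.

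Section \ref{cells} collects the fusion machinery. In Section \ref{building} we prove the main theorem, apart from one lemma on Miller iterations, which takes up Section \ref{idem}. The examples are in Section \ref{sharp}. Section \ref{reg} has an application to regularity properties, and Section \ref{questions} lists some questions.

\section{Cells and pure decision}\label{cells}

A \emph{Miller tree} is a nonempty tree $T\subseteq\omega^{<\omega}$ in which every node has one or infinitely many immediate successors, and every node extends to a splitting node. It is a \emph{Laver tree} iff all nodes extending the stem split. The forcings $\mathbb M$ and $\mathbb L$ consist of these trees, ordered by inclusion. Let $\sigma\mapsto\sigma^T$ be the natural bijection from $\omega^{<\omega}$ onto the splitting nodes of $T$. Every branch of $T$ equals $\bigcup_k(a\res k)^T$ for a unique $a\in\omega^\omega$, its \emph{address}.

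Enumerate $\omega^{<\omega}$ as $(\sigma_i)_{i\in\omega}$, so that each sequence comes after its proper initial segments and $\sigma^\frown j$ comes before $\sigma^\frown(j+1)$. Write $S\leq_nT$ iff $S\subseteq T$ and $\sigma_i^S=\sigma_i^T$ for all $i\leq n$.

For $i\leq n$, the \emph{cell} $T^{n,i}$ is the tree of those branches whose longest initial segment among $\sigma_0^T,\dots,\sigma_n^T$ is $\sigma_i^T$. It is a condition with stem $\sigma_i^T$, and the sets $[T^{n,i}]$ partition $[T]$. The $\leq_n$-extensions of $T$ are exactly the trees obtained by replacing each cell with a $\leq_0$-extension of it.

By an \emph{iteration} we mean a countable support iteration $\mathbb P_\alpha$ of $\mathbb L$ or of $\mathbb M$, of any length. Its intermediate models are denoted $V_\gamma$. For finite $F\subseteq\alpha$, write $q\leq_{F,n}p$ iff $q\leq p$ and $q\res\gamma\Vdash q(\gamma)\leq_np(\gamma)$ for all $\gamma\in F$. If $q\leq_{F,0}p$, we call $q$ an \emph{$F$-pure} extension of $p$. We identify equivalent conditions. The following facts are standard \cite{Lav,Mil,Bau}.

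\begin{fact}\label{standard}\leavevmode
\begin{itemize}
\item[(1)] In $\mathbb L$ and in $\mathbb M$, every condition has a $\leq_0$-extension deciding a given sentence.
\item[(2)] Suppose that $p_{n+1}\leq_{F_n,n}p_n$ for all $n$, where the finite sets $F_n$ increase and their union contains the supports of all $p_n$. Then there is $q$, the \emph{fusion}, with $q\leq_{F_n,n}p_n$ for all $n$.
\item[(3)] Given $p,F,n$ and a maximal antichain, some $q\leq_{F,n}p$ is compatible with only countably many of its members.
\item[(4)] In $V_\gamma$, the remainder of $\mathbb P_\alpha$ is an iteration of the same forcing. If $p\res\gamma\Vdash\dot r\leq_{F\setminus\gamma,n}p\res[\gamma,\alpha)$, then there is $q\leq_{F,n}p$ with $q\res\gamma\Vdash q\res[\gamma,\alpha)=\dot r$.
\end{itemize}
\end{fact}

In (4), one uses (3) to cover the support of $\dot r$ by a countable set from the ground model.

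For $\tau:F\to n+1$, let $p\ast\tau$ be obtained from $p$ by replacing $p(\gamma)$ with $p(\gamma)^{n,\tau(\gamma)}$ for each $\gamma\in F$. These are the \emph{$(F,n)$-cells} of $p$. They form a finite maximal antichain below $p$. If $q\leq_{F,n}p$, then $q\ast\tau\leq_{F,0}p\ast\tau$ for all $\tau$.

\begin{lem}\label{pure}\leavevmode
\begin{itemize}
\item[(a)] If $r\leq_{F,0}p\ast\tau$, then there is $q\leq_{F,n}p$ with $q\ast\tau=r$. If $0\in F$, we may also have $q\ast\tau'=p\ast\tau'$ whenever $\tau'(0)\neq\tau(0)$.
\item[(b)] Every condition has an $F$-pure extension deciding a given sentence.
\end{itemize}
\end{lem}

\begin{proof}
(a) Define $q(\gamma)$ by cases. If $r\res\gamma$ is not in the generic filter, it is $p(\gamma)$. Otherwise it is $r(\gamma)$ when $\gamma\notin F$, and it is $p(\gamma)$ with the cell $\tau(\gamma)$ replaced by $r(\gamma)$ when $\gamma\in F$. By induction, $(q\ast\tau)\res\gamma=r\res\gamma$ for all $\gamma$. If $\tau'(0)\neq\tau(0)$, then $(p\ast\tau')\res1$ is incompatible with $r\res1$, so that cell is unchanged.

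(b) We use induction on $|F|$, the case $F=\emptyset$ being trivial. Let $\gamma=\max F$. In $V_{\gamma+1}$, extend the tail of the condition to decide the sentence. In $V_\gamma$, use Fact \ref{standard}(1) at coordinate $\gamma$ to decide which way this goes. Then use Fact \ref{standard}(4), and apply the induction hypothesis to $\mathbb P_\gamma$ and $F\cap\gamma$.
\end{proof}

By (a), we may pass to pure extensions of the cells of $p$ one after another, and the result is a $\leq_{F,n}$-extension of $p$. This gives a pure form of continuous reading of names.

\begin{lem}\label{reading}
Suppose $p\Vdash\dot x\in2^\omega$. There are an $F$-pure extension $\bar p$ of $p$, a countable $D\supseteq F\cup\supp(\bar p)$ and $f:(\omega^\omega)^D\to2^\omega$ such that $\bar p\Vdash\dot x=f(\dot a)$. Here $\dot a(\beta)$ is the address in $\bar p(\beta)$ of the $\beta$-th generic real. Each bit of $f(a)$ depends only on a fixed finite set of entries $a(\beta)(i)$.
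\end{lem}

\begin{proof}
Build a sequence as in Fact \ref{standard}(2), with $p_0=p$ and $F_0=F$, such that every $(F_n,n)$-cell of $p_{n+1}$ decides $\dot x(n)$. Let $\bar p$ be the fusion and $D=\bigcup_nF_n$. The $(F_n,n)$-cell that belongs to the generic filter is determined by the sequences $\dot a(\beta)\res n$ for $\beta\in F_n$.
\end{proof}

The \emph{Laver model} and the \emph{Miller model} are the extensions of a model of CH by the iterations of length $\omega_2$. They satisfy $\mathfrak b=\aleph_2$ and $\mathfrak d=\aleph_2$, respectively.

\section{Building Borel independent sets}\label{building}

\begin{thm}\label{main}
Let $G$ be an analytic graph on a Polish space $X$.
\begin{itemize}
\item[(a)] If $G$ has no perfect biclique, then after any iteration of Miller forcing every point of $X$ lies in a Borel $G$-independent set coded in the ground model.
\item[(b)] If $G$ is covered by Borel functions, then the same holds after any iteration of Laver forcing.
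\end{itemize}
In both cases $\chi_B(G)\leq|(2^{\aleph_0})^V|$ in the extension.
\end{thm}

An analytic subset of $X^2$ with countable vertical sections is contained in the union of the graphs of countably many Borel functions \cite[18.10 and 35.13]{Kec}. So both parts apply to all locally countable analytic graphs.

\begin{cor}\label{models}
In the Miller model, every analytic graph without a perfect biclique has $\chi_B\leq\aleph_1<\mathfrak d$. In the Laver model, every analytic graph covered by Borel functions has $\chi_B\leq\aleph_1<\mathfrak b$.
\end{cor}

\begin{proof}
The codes of the graph, and of the functions, lie in some $V_\gamma$ with $\gamma<\omega_2$. This model satisfies CH, and the hypothesis on the graph holds there by Shoenfield absoluteness. Apply Theorem \ref{main} over $V_\gamma$.
\end{proof}

The hypotheses and the conclusion of Theorem \ref{main} are invariant under Borel isomorphism, and countable spaces are trivial. So we assume $X=2^\omega$. The proof rests on the following notion.

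\begin{defi}
Let $\mathbb Q$ be $\mathbb L$ or $\mathbb M$. A relation $R\subseteq X^2$ is \emph{$\mathbb Q$-avoidable} iff the following holds for every iteration of $\mathbb Q$ and every finite set $F$ of coordinates. Whenever $p$ and $q$ both force $\dot x\in X\setminus V$, there are $p'\leq_{F,0}p$, $q'\leq_{F,0}q$ and analytic sets $A,B$ such that
\[p'\Vdash\dot x\in A,\qquad q'\Vdash\dot x\in B,\qquad (A\times B)\cap R=\emptyset.\]
\end{defi}

\begin{lem}\label{two}
If $q\Vdash\dot x\in X\setminus V$, then there are $F$-pure extensions $q_0,q_1$ of $q$ and disjoint Borel sets $B_0,B_1$ with $q_i\Vdash\dot x\in B_i$.
\end{lem}

\begin{proof}
We are done if two $F$-pure extensions of $q$ decide some bit of $\dot x$ differently. Otherwise let $c(k)$ be the unique value of $\dot x(k)$ forced by an $F$-pure extension, and let $\dot m$ name the first place where $\dot x$ differs from $c$. Call a condition \emph{$H$-undecided} iff none of its $H$-pure extensions decides $\dot m$. Then $q$ is $F$-undecided. By Lemma \ref{pure}(b), an $H$-undecided condition has, for each $k$, an $H$-pure extension forcing $\dot m>k$.

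We build two fusion sequences, working on the sides $i=0,1$ alternately. The current data on side $i$ are a condition $r_i$, a finite set $H_i$ of coordinates, a number $n_i$ and a finite set $e_i\subseteq\omega$. Initially they are $q,F,0,\emptyset$. We maintain that $e_0\cap e_1=\emptyset$, and that each $(H_i,n_i)$-cell of $r_i$ either forces $\dot m\in e_i$ or is $H_i$-undecided.

A step on side $i$ has two parts. First extend the undecided cells purely so that they force $\dot m>\max(e_{1-i}\cup\{n_i\})$. Now $r_i\Vdash\dot m\notin e_{1-i}$. Next, increase $n_i$ by one and enlarge $H_i$ according to the usual bookkeeping. Extend each new cell purely to decide $\dot m$ whenever this is possible, and add the decided values to $e_i$. The requirements are preserved.

Let $q_i$ be the fusion on side $i$, and let $e_i$ now denote the union of the finite sets on that side. Consider a generic filter containing $q_i$. At a step with $n_i\geq\dot m$, the cell in this filter cannot be an undecided one. So $q_i\Vdash\dot m\in e_i$. Let $B_i$ be the set of points whose first difference from $c$ lies in $e_i$.
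\end{proof}

\begin{lem}\label{laver}
If $h:X\to X$ is Borel, then the graph of $h$ and its inverse relation are $\mathbb L$-avoidable.
\end{lem}

\begin{proof}
Given $p,q,\dot x,F$, take $q_i,B_i$ from Lemma \ref{two}. Let $p'\leq_{F,0}p$ decide whether $h(\dot x)\in B_0$. If it decides positively, use $A=h^{-1}[B_0]$, $q_1$ and $B_1$. Otherwise use $A=X\setminus h^{-1}[B_0]$, $q_0$ and $B_0$. For the inverse relation, exchange $p$ and $q$.
\end{proof}

For the Miller case, write $G$ as the projection of $[\Theta]$, where $\Theta$ is a tree on $2\times2\times\omega$. A \emph{witnessed biclique} consists of continuous injections $\varphi,\psi:2^\omega\to X$ and a continuous $\theta:2^\omega\times2^\omega\to\omega^\omega$ such that $(\varphi(a),\psi(b),\theta(a,b))\in[\Theta]$ for all $a,b$. It yields a perfect biclique. Its existence is a $\Sigma^1_1$ statement about $\Theta$, and hence is absolute.

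\begin{lem}\label{miller}
If there is no witnessed biclique, then $G$ is $\mathbb M$-avoidable.
\end{lem}

This is proved in Section \ref{idem}.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{laver} and \ref{miller}, there are analytic relations $R_n$, each avoidable in every intermediate model, such that every edge of $G$ lies in $R_n$ for infinitely many $n$. In (a) take $R_n=G$. In (b), list the graphs of the $h_m$ and their inverses with infinite repetition.

Suppose $p\Vdash\dot x\in X$. By strengthening $p$ and shortening the iteration, we may assume that $p\Vdash\dot x\notin V_\gamma$ for all $\gamma<\alpha$. If $\alpha=0$, a singleton is the required set, so assume $\alpha>0$.

Let $M$ be a countable elementary submodel of a large $H(\lambda)$ that contains all of the above. Write $M\cap\alpha$ as an increasing union of finite sets $F_n$. We choose conditions $p_n\in M$, with $p_0=p$ and $p_{n+1}\leq_{F_n,n}p_n$, as follows.
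\begin{itemize}
\item[(1)] $p_{n+1}$ is compatible with only countably many members of the $n$-th maximal antichain in $M$.
\item[(2)] For each $\gamma\in F_n$, the condition $p_{n+1}\res\gamma$ forces the following about $r=p_{n+1}\res[\gamma,\alpha)$. If $\tau,\tau':F_n\setminus\gamma\to n+1$ and $\tau(\gamma)\neq\tau'(\gamma)$, then there are analytic sets $A,B$ coded in $V_\gamma$ such that
\[r\ast\tau\Vdash\dot x\in A,\qquad r\ast\tau'\Vdash\dot x\in B,\qquad(A\times B)\cap R_n=\emptyset.\]
\end{itemize}
These requirements persist under $\leq_{F_n,n}$-extensions, so it is enough to meet them one at a time. Fact \ref{standard}(3) gives (1). For (2), fix $\gamma,\tau,\tau'$ and work in $V_\gamma$, over which $\dot x$ is forced to be new. Avoidability gives suitable pure extensions of the two cells. The cells differ at the first coordinate of the remainder, so Lemma \ref{pure}(a) lets us insert both extensions. Fact \ref{standard}(4) then brings us back to $V$.

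Let $q$ be the fusion. By (1), it is an $M$-generic condition. Put
\[Z=\{\dot x^\Gamma\ |\ \Gamma\subseteq\mathbb P_\alpha\cap M\text{ is an $M$-generic filter containing every }p_n\}.\]
This is an analytic set coded in $V$, and $q\Vdash\dot x\in Z$.

We claim that $Z$ is independent. Let $\Gamma\neq\Gamma'$ be two filters as above. A generic filter is determined by its sequence of generic reals. So there is a least $\gamma\in M\cap\alpha$ at which these reals differ, and $\Gamma\res\gamma=\Gamma'\res\gamma$. The two $\gamma$-th reals are distinct branches of the fusion of the trees $p_n(\gamma)^{\Gamma\res\gamma}$. Hence, for all large $n$, they lie in different cells of $p_{n+1}(\gamma)^{\Gamma\res\gamma}$.

For such $n$, requirement (2) gives sets $A,B$ coded in $M[\Gamma\res\gamma]$ with $\dot x^\Gamma\in A$ and $\dot x^{\Gamma'}\in B$. The statement $(A\times B)\cap R_n=\emptyset$ is $\Pi^1_1$, so it is true in $V$. Thus $(\dot x^\Gamma,\dot x^{\Gamma'})\notin R_n$ for all large $n$, and this pair is not an edge.

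Finally, we enlarge $Z$ to a Borel independent set. By Lusin separation, choose a Borel $Z_1\supseteq Z$ that contains no neighbor of a point of $Z$. Then choose a Borel $Z_2\supseteq Z$ that contains no neighbor of a point of $Z_1$. The set $Z_1\cap Z_2$ is independent, and $q$ forces that it contains $\dot x$.
\end{proof}

\section{Idempotent ultrafilters and perfect bicliques}\label{idem}

We now prove Lemma \ref{miller}. Fix a Miller iteration, a finite set $F$, and conditions $p,q$ forcing $\dot x\notin V$. By Lemma \ref{reading}, we may assume that $\dot x$ is read from the addresses by a function $f$ below $p$, and by a function $g$ below $q$. We may take the same set $D$ for both. We identify $D$ with its order type $\delta$, so that $F\subseteq\delta$.

A \emph{word} is a function $w:\delta\to\omega^{<\omega}$ whose support $\supp(w)=\{\beta\ |\ w(\beta)\neq\emptyset\}$ is finite. We call $w(\beta)$ the \emph{row} $\beta$ of $w$. The words form a monoid $W$ under rowwise concatenation. For $\gamma\leq\delta$, let $\pi_\gamma$ be the homomorphism that empties all rows $\geq\gamma$. Let $f_w\in2^{\leq\omega}$ be the longest common initial segment of the values of $f$ at points extending $w$, and define $g_w$ likewise.

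We identify words with principal ultrafilters. For an ultrafilter $u$, ``$u$-most $w$'' means ``all $w$ in some member of $u$''. The ultrafilters on $W$ are multiplied by the rule
\[B\in uv\iff ww'\in B\text{ for $u$-most $w$ and then $v$-most $w'$}.\]
They form a compact right topological semigroup, and each $\pi_\gamma$ extends to a continuous homomorphism of it. Every nonempty closed subsemigroup contains an idempotent, by the Ellis--Numakura lemma \cite{HS}.

For $\gamma\leq\delta$, let $K_\gamma$ be the set of ultrafilters $u$ with the following property. For all finite $E\subseteq\gamma$ and all $n$, $u$-most $w$ satisfy $E\subseteq\supp(w)\subseteq\gamma$ and have all entries $\geq n$. This is a closed subsemigroup.

\begin{lem}\label{chain}
There are idempotents $e_\gamma\in K_\gamma$, for $\gamma\leq\delta$, with the following properties, where $\Sigma(L)$ is the monoid generated by $\{e_\beta\ |\ \beta\in L\}$.
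\begin{itemize}
\item[(i)] $\pi_\beta(e_\gamma)=e_\beta$ for $\beta\leq\gamma$.
\item[(ii)] If $B\in e_\gamma$, then $e_\gamma$-most $w$ satisfy $B\in wv$ for all $v\in\Sigma(\supp(w)\cup\{\gamma\})$.
\item[(iii)] $e_\gamma e_\beta=e_\gamma$ for $\beta\leq\gamma$.
\end{itemize}
\end{lem}

By (iii), every element of $\Sigma(L)$ is a product with strictly increasing indices. In particular $\Sigma(L)$ is finite when $L$ is.

\begin{proof}
Let $e_0$ be the empty word. Suppose $\gamma>0$ and that $e_\beta$ has been chosen for all $\beta<\gamma$. For $B\subseteq W$, let $B^+$ be the set of words $w$ with support in $\gamma$ such that $B\in wv$ for all $v\in\Sigma(\supp(w))$. Let $C$ be the closed set of all $u\in K_\gamma$ such that
\[\pi_\beta(u)=e_\beta\text{ for all }\beta<\gamma,\qquad\text{and}\qquad B^+\in u\text{ for all }B\in u.\]

The set $C$ is a semigroup. The first requirement is preserved by products because each $e_\beta$ is idempotent. For the second, let $u,u'\in C$ and $B\in uu'$. For $u$-most $w$, the set $\{w'\ |\ ww'\in B\}$ is in $u'$. Then $u'$-most $w'$ satisfy $\supp(ww')=\supp(w')$ and $B\in ww'v$ for all $v\in\Sigma(\supp(w'))$. So $B^+\in uu'$.

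The set $C$ is nonempty. For $\beta<\gamma$, the closed set $\{u\in K_\gamma\ |\ \pi_\beta(u)=e_\beta\}$ is nonempty, since words from any member of $e_\beta$ can be padded with large entries in finitely many rows $\geq\beta$. These sets decrease with $\beta$, so some $u$ belongs to all of them. Put $m(w)=\max\supp(w)$, and define $u^*\in K_\gamma$ by
\[B\in u^*\iff B\in we_{m(w)}\text{ for $u$-most }w.\]
For $\beta<\gamma$ we have $m(w)\geq\beta$ for $u$-most $w$, so $\pi_\beta(u^*)=\pi_\beta(u)e_\beta=e_\beta$. Now suppose $B\in we_m$, where $m=m(w)<\gamma$. For $e_m$-most $w'$ we have $\supp(ww')=\supp(w')\cup\{m\}$. So (ii) for $e_m$ gives $B^+\in we_m$. Hence $u^*\in C$.

Let $e_\gamma$ be an idempotent in $C$. Then (i) holds. If $B\in e_\gamma$ and $\beta<\gamma$, then $B\in we_\beta$ for $e_\gamma$-most $w$, which gives (iii). Therefore each element of $\Sigma(\supp(w)\cup\{\gamma\})$ has the form $v$ or $ve_\gamma$ with $v\in\Sigma(\supp(w))$. To obtain (ii), apply the definition of $C$ to $B$ and to the set $\{w\ |\ B\in we_\gamma\}$, which also lies in $e_\gamma$.
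\end{proof}

Put $L(w)=F\cup\supp(w)$. The elements of $L(w)\cup\{\delta\}$ are the \emph{cuts} of $w$. For a cut $\gamma$, let
\[U_\gamma(w)=w\,e_{\beta_1}\cdots e_{\beta_i}\,e_\gamma,\]
where $\beta_1<\dots<\beta_i$ enumerate $L(w)\cap\gamma$. Write $U(w)$ for $U_\delta(w)$.

Say that $A\subseteq W$ is \emph{promised} at $w$ iff $A\in U(w)$. Say that it is \emph{secured} at $w$ iff $A\in wv$ for all $v\in\Sigma(L(w)\cup\{\delta\})$. A set secured at $w$ is promised at $w$ and contains $w$.

\begin{lem}\label{promise}
Let $\gamma$ be a cut of $w$.
\begin{itemize}
\item[(a)] If $A$ is promised at $w$, then it is promised at $U_\gamma(w)$-most $w'$. The same holds for ``secured''.
\item[(b)] If $A$ is promised at $w$, then it is secured at $U(w)$-most $w'$.
\end{itemize}
\end{lem}

\begin{proof}
For $U_\gamma(w)$-most $w'$ we have $L(w')\setminus\gamma=L(w)\setminus\gamma$. Moreover, $L(w')\cap\gamma$ is almost always the support of the part of $w'$ contributed by the last factor $e_\gamma$. So Lemma \ref{chain}(ii) gives:
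\begin{itemize}
\item[$(*)$] if $B\in U_\gamma(w)$, then $U_\gamma(w)$-most $w'$ satisfy $B\in w'v$ for all $v\in\Sigma((L(w')\cap\gamma)\cup\{\gamma\})$.
\end{itemize}
For $\gamma=\delta$ this is (b).

For (a), let $z$ range over the finitely many increasing products of the $e_\beta$, where $\beta>\gamma$ is a cut of $w$. If $A\in U_\gamma(w)z$, apply $(*)$ to $B=\{w''\ |\ A\in w''z\}$. We get $A\in w'vz$ for $U_\gamma(w)$-most $w'$ and all $v$ as in $(*)$.

If $A$ is secured at $w$, this applies to every $z$, and the products $vz$ exhaust $\Sigma(L(w')\cup\{\delta\})$. If $A$ is promised at $w$, take for $z$ the product over all cuts above $\gamma$. Then $U(w)=U_\gamma(w)z$, and $U(w')=w'vz$ for a suitable $v$.
\end{proof}

We next turn these ultrafilters into conditions. A \emph{round} is a sequence $c=(c_1,\dots,c_N)$ of words with $\supp(c_1)\subseteq\dots\subseteq\supp(c_N)$. It \emph{fits} a finite set $E$ iff $E\subseteq\supp(c_1)$ and $|E|<N$. Suppose that $c$ fits $L(w)=\{\beta_1<\dots<\beta_m\}$, and put $\beta_j=\delta$ for $j>m$. For $\gamma\leq\delta$, define
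\[w[c,\gamma]=w\,\pi_{\min(\beta_1,\gamma)}(c_1)\cdots\pi_{\min(\beta_N,\gamma)}(c_N).\]
The rows $\geq\gamma$ of $w$ are unchanged. A row $\beta<\gamma$ is extended by
\begin{equation}\label{row}
c_{i+1}(\beta)^\frown\cdots{}^\frown c_N(\beta),\qquad\text{where }i=|L(w)\cap(\beta+1)|.
\end{equation}
This string does not depend on $\gamma>\beta$, and it is nonempty iff $\beta\in\supp(c_N)$.

Call $c$ \emph{good} for $w$ and $A$ iff both of the following hold:
\begin{itemize}
\item if $A$ is promised (secured) at $w$, then it is promised (secured) at $w[c,\gamma]$ for every cut $\gamma$ of $w$;
\item if $A$ is promised at $w$, then it is secured at $w[c,\delta]$.
\end{itemize}

\begin{claim}\label{good}
Let finitely many words $w$ and sets $A$ be given, together with a number $n$ and a finite $E\subseteq\delta$ containing all the sets $L(w)$. There is a round that fits $E$, has all entries above $n$, and is good for all these $w$ and $A$.
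\end{claim}

\begin{proof}
Let $N=|E|+1$, and consider the ultrafilter on $W^N$ given by ``for $e_\delta$-most $c_1$, \dots, for $e_\delta$-most $c_N$''. By Lemma \ref{chain}(i) and idempotence, the map $c\mapsto w[c,\gamma]$ sends it to $U_\gamma(w)$ for each cut $\gamma$. By Lemma \ref{promise} and the definition of $K_\delta$, each of the finitely many requirements holds for most $c$.
\end{proof}

A \emph{schedule} from $w_0$ is a sequence of rounds $(c^k)_{k\in\omega}$ as follows. Put $E_0=L(w_0)$, and let $E_{k+1}$ be the support of the last word of $c^k$. We require that $c^k$ fits $E_k$, that $\bigcup_kE_k=\delta$, and that the entries of $c^k$ exceed those of all earlier rounds.

A \emph{run} of the schedule is a sequence $w_{k+1}=w_k[c^k,\gamma_k]$, where $\gamma_k$ is a cut of $w_k$. Note that $L(w_k)\subseteq E_k$, and that there are only finitely many possibilities for $w_k$. A run is \emph{full} iff all rows of its limit are infinite.

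\begin{lem}\label{condition}
Fix a schedule from $w_0$.
\begin{itemize}
\item[(a)] Every full run has $\gamma_k=\delta$ for infinitely many $k$.
\item[(b)] Some $r\leq p$ forces that the sequence $\dot a$ of addresses in $p$ is the limit of a full run. If $w_0$ is empty, then $r\leq_{F,0}p$. The same holds for $q$.
\end{itemize}
\end{lem}

\begin{proof}
For $\beta\leq\delta$, define a \emph{$\beta$-run} like a run, but start from $\pi_\beta(w_0)$ and require $\gamma_k\in(L(w_k)\cap\beta)\cup\{\beta\}$. Call it full iff its rows below $\beta$ become infinite.

For a full $\beta$-run, the set $J=\{k\ |\ \gamma_k=\beta\}$ is infinite. Otherwise, from some point on, $\mu=\max(L(w_k)\cap\beta)$ is constant and $\gamma_k\leq\mu$, so row $\mu$ stops growing. This proves (a).

Let $\beta<\delta$. We extend a given full $\beta$-run to a $(\beta+1)$-run as follows. For $k\notin J$, keep $\gamma_k$. For $k\in J$, use $\beta+1$ if $\beta\notin L(w_k)$, and use either $\beta$ or $\beta+1$ if $\beta\in L(w_k)$. By (\ref{row}), the rows below $\beta$ are unaffected.

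Row $\beta$ first reaches a fixed string $s$. If $\beta\in L(w_0)$, this is $w_0(\beta)$. Otherwise it is the string appended at the first $k\in J$ with $\beta\in E_{k+1}$. At each subsequent $k\in J$ we are free to append either nothing or a nonempty string $s_k$, which depends only on the given $\beta$-run. Different strings $s_k$ have no entry in common. So the infinite rows obtainable in this way are exactly the branches of a Miller tree $S$ with stem $s$, and each branch determines a full $(\beta+1)$-run.

We define $r$ by recursion, leaving it trivial outside $D$. Suppose that the part of $r$ below $\beta$ forces that $\dot a\res\beta$ is the limit of a full $\beta$-run. Let $r(\beta)$ name the subtree of $p(\beta)$ generated by the nodes $\sigma^{p(\beta)}$ with $\sigma\in S$. Then the hypothesis holds at $\beta+1$. At a limit $\lambda\leq\delta$, the $\beta$-runs already obtained cohere. Taking for each $k$ the supremum of their values $\gamma_k$ gives a full $\lambda$-run. Finally, if $w_0$ is empty and $\beta\in F$, then $s=\emptyset$, so the stem of $p(\beta)$ is preserved.
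\end{proof}

Since $e_\delta=e_\delta^n$ for all $n\geq1$, any fixed finite set of rows is arbitrarily long in $U(w)$-most words. Hence there is a point $\xi_f(w)\in2^\omega$ such that, for each $n$, $U(w)$-most $w'$ satisfy $\xi_f(w)\res n\subseteq f_{w'}$. Define $\xi_g(w)$ likewise.

\begin{claim}\label{split}
For $U(w)$-most $w'$, the sequence $f_{w'}$ is incompatible with $\xi_f(w)$. The same holds for $g$.
\end{claim}

\begin{proof}
Otherwise $A=\{w'\ |\ f_{w'}\subseteq\xi_f(w)\}$ is promised at $w$. By Claim \ref{good}, there is a schedule from $w$ whose $k$-th round is good for $A$ and for all possible $w_k$. By Lemma \ref{condition}(a), $A$ is eventually secured along every full run. So $f$ maps the limit of every full run to $\xi_f(w)$. By Lemma \ref{condition}(b), some extension of $p$ forces $\dot x=\xi_f(w)\in V$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{miller}]
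A \emph{position} is a triple $(s,t,z)\in W\times W\times\omega^{<\omega}$ such that $f_s$ and $g_t$ have length at least $|z|$ and $(f_s\res|z|,\,g_t\res|z|,\,z)\in\Theta$. It remains a position when $s$ or $t$ is extended.

For a set $\mathcal P$ of positions, let $\Lambda_{\mathcal P}(t,z)$ be the set of words $s$ such that
\[\forall A\in U(s)\ \forall B\in U(t)\ \exists(s',t',z')\in\mathcal P\ \ (s'\in A,\ t'\in B,\ z'\supsetneq z).\]
Define the derivative
\[\mathcal P'=\{(s,t,z)\in\mathcal P\ |\ \Lambda_{\mathcal P}(t,z)\in U(s)\}.\]
Iterate it transfinitely, starting from the set of all positions and intersecting at limits. Let $\mathcal K=\mathcal K'$ be the set at which it stabilizes.

\medskip
\emph{Case 1: $\mathcal K\neq\emptyset$.} We construct a witnessed biclique, contrary to the hypothesis.

Call a position $(s,t,z)$ \emph{viable} iff $\Lambda_{\mathcal K}(t,z)$ is promised at $s$. All members of $\mathcal K$ are viable. By Lemma \ref{promise}(a), viability is preserved when $s$ is replaced by $U(s)$-most words.

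Consider finite families $(s_i)$, $(t_j)$, $(z_{ij})$ such that every $(s_i,t_j,z_{ij})$ is viable. Fix $j$ and $B\in U(t_j)$. We show how to extend $t_j$ to a word in $B$, extend all $s_i$, and properly extend all $z_{ij}$ for this $j$, keeping all triples viable.

First extend each $s_i$ to a member of $\Lambda_{\mathcal K}(t_j,z_{ij})$, preserving viability. Let $A_i\in U(s_i)$ be the set of extensions of this new $s_i$ that preserve the viability of all triples with first index $i$. The set
\[B_i=\{t'\ |\ \exists s'\in A_i\ \exists z'\supsetneq z_{ij}\ \ (s',t',z')\in\mathcal K\}\]
meets every member of $U(t_j)$. Since $U(t_j)$ is an ultrafilter, $B_i\in U(t_j)$. Choose an extension $t'$ of $t_j$ in $B\cap\bigcap_iB_i$. Replace $t_j$ by $t'$, and replace each $s_i$ and $z_{ij}$ by the corresponding $s'$ and $z'$.

We can now split $t_j$. Duplicate it, together with the sequences $z_{ij}$. By Claim \ref{split}, we can extend the first copy to some $t'$ such that $g_{t'}$ disagrees with $\xi_g(t_j)$ below some $n$. Then extend the second copy to some $t''$ with $\xi_g(t_j)\res n\subseteq g_{t''}$. Thus $g_{t'}$ and $g_{t''}$ are incompatible. Similarly, Claim \ref{split} lets us replace any $s_i$ by two extensions $s',s''$ with $f_{s'}$ and $f_{s''}$ incompatible, preserving viability.

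Start with a single member of $\mathcal K$, and split every $s_i$ and every $t_j$ at each stage. We obtain viable triples $(s_\sigma,t_\tau,z_{\sigma\tau})$ for all $n$ and $\sigma,\tau\in2^n$. The maps
\[\varphi(a)=\bigcup_nf_{s_{a\res n}},\qquad\psi(b)=\bigcup_ng_{t_{b\res n}},\qquad\theta(a,b)=\bigcup_nz_{a\res n,\,b\res n}\]
form a witnessed biclique.

\medskip
\emph{Case 2: $\mathcal K=\emptyset$.} Every position then has a rank, namely the last stage of the derivation to which it belongs. By the definition of the derivative, for each position $(s,t,z)$ we can choose a set $A_0(s,t,z)\in U(s)$ and, for each $s'\in A_0(s,t,z)$, sets
\[A_1(s,t,z,s')\in U(s'),\qquad B_1(s,t,z,s')\in U(t)\]
with the following property. Every position $(s'',t',z')$ with $s''\in A_1(s,t,z,s')$, $t'\in B_1(s,t,z,s')$ and $z'\supsetneq z$ has smaller rank than $(s,t,z)$.

We construct a schedule $(c^k)$ from the empty word. Let $\mathcal W_k$ be the finite set of words obtainable from the empty word by applying some of $c^0,\dots,c^{k-1}$, in order, with any cuts. By Claim \ref{good}, choose $c^k$ good for all words in $\mathcal W_k$ and for all the sets $A_0,A_1,B_1$ whose arguments satisfy $s,t,s'\in\mathcal W_k$ and $z\in\{\sigma_0,\dots,\sigma_k\}$.

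The even rounds form a schedule, and so do the odd rounds. Let $A$ be the image under $f$ of the set of limits of full runs of the even schedule. Let $B$ be the image under $g$ of the corresponding set for the odd schedule. These sets are analytic. Lemma \ref{condition} gives $F$-pure extensions of $p$ and $q$ forcing $\dot x\in A$ and $\dot x\in B$, respectively. It remains to show that $(A\times B)\cap G=\emptyset$.

Suppose that two full runs have limits $a$ and $b$ with $(f(a),g(b),\zeta)\in[\Theta]$. Let $s_k$ and $t_k$ be the words they have reached before round $k$. Call $k$ \emph{$n$-ready} iff
\begin{itemize}
\item $k$ is even, and the first run uses the cut $\delta$ in round $k$;
\item $\zeta\res n\in\{\sigma_0,\dots,\sigma_k\}$, and $(s_k,t_k,\zeta\res n)$ is a position.
\end{itemize}
For each $n$, there are infinitely many $n$-ready $k$, by Lemma \ref{condition}(a) and the continuity of $f$ and $g$.

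Let $k$ be $n$-ready, and put $z=\zeta\res n$. The set $A_0(s_k,t_k,z)$ is promised at $s_k$, so it contains $s_{k+1}$. The sets $A_1(s_k,t_k,z,s_{k+1})$ and $B_1(s_k,t_k,z,s_{k+1})$ are promised at $s_{k+1}$ and at $t_k=t_{k+1}$, respectively. All rounds after $c^k$ are good for them. Both runs use the cut $\delta$ again, so these sets contain $s_l$ and $t_l$, respectively, for all large $l$.

Hence, for a large $(n+1)$-ready $l$, the position $(s_l,t_l,\zeta\res(n+1))$ has smaller rank than $(s_k,t_k,z)$. Repeating this gives an infinite decreasing sequence of ordinals, a contradiction.
\end{proof}

\section{Closed graphs with large Borel chromatic number}\label{sharp}

Here a graph on $X$ is called \emph{closed} iff it is closed in $X^2$ minus the diagonal. Such a graph is $F_\sigma$ in $X^2$. The following is a theorem of ZFC.

\begin{thm}\label{examples}\leavevmode
\begin{itemize}
\item[(a)] There is a closed triangle-free graph on the Baire space with $\chi_B\geq\mathfrak d$.
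\item[(b)] There is a closed graph on the Cantor space with no uncountable clique and with $\chi_B\geq\mathfrak d$.
\item[(c)] There is a closed acyclic graph on the Baire space with $\chi_B\geq\mathfrak b$.
\end{itemize}
\end{thm}

By (b), the theorem of \cite{BG} fails in both models if one assumes only that there is no perfect clique.

Let $Y$ be the set of $x\in\{0,\dots,5\}^\omega$ with infinitely many nonzero entries. It is homeomorphic to the Baire space. If $x(n)\neq0$, we say that $x$ \emph{moves} at time $n$, with \emph{value} $x(n)$.

Suppose that distinct $x,y\in Y$ never move simultaneously from their first difference on. From that time on, their moves fall into \emph{blocks}, the maximal sets of consecutive moves by the same point. The value of a block is the largest value of a move in it. Let $(x,y)\in G$ iff the blocks are defined and their values form the sequence $(\lambda_i)_{i\in\omega}$ obtained by repeating
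\[5,1,3,2,1,\quad4,1,3,2,1,\quad4,1,3,2,1.\]
All blocks are finite, so a failure of this requirement is witnessed by initial segments of $x$ and $y$. Hence $G$ is a closed graph on $Y$.

\begin{lem}\label{triangle}
$G$ has no triangles.
\end{lem}

\begin{proof}
Call a move or a block \emph{high} iff its value is $4$ or $5$. Along an edge $\{u,w\}$, a high block of $u$ is followed by blocks of $w,u,w,u$ with values $1,3,2,1$, and then by a high block of $w$. In particular, the high blocks belong to the two points alternately.

Suppose there is a triangle, and consider only times beyond its three first differences. Divide the high moves of the three points into \emph{streaks}, the maximal sets of consecutive high moves by the same point. Each point has infinitely many streaks.

Suppose first that the owners of the streaks eventually rotate cyclically. Then, for each pair of points, the late high blocks correspond exactly to the streaks of those two points. Let $m_i$ be the largest value in the $i$-th streak. Deleting any residue class modulo $3$ from $(m_i)$ leaves a sequence that eventually repeats $5,4,4$.

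Take a large $i$ with $m_i=5$. Deleting the class of $i+2$ shows that $m_{i+1}=4$ and $m_{i+4}=5$. The same argument, applied to $i+4$, gives $m_{i+5}=4$. But deleting the class of $i+1$ gives $m_{i+5}=5$, a contradiction.

Otherwise, there are arbitrarily late triples of consecutive streaks whose first and last owners agree. Continuing to the next streak of the third point, we can name the points so that four consecutive streaks belong to $u,v,u,w$. Let $a<b<c$ be the times of the last moves in the first three of these streaks. Let $d$ be the time of the first move in the fourth. There is no high move strictly between $c$ and $d$.

For the edge $\{u,w\}$, the times $a$ and $c$ lie in the same high block. So $w$ does not move in $[a,c]$.

For the edge $\{v,w\}$, the high block containing $b$ is followed by four blocks that are not high, and then by the block containing $d$. The first of the four belongs to $w$, so it starts after $c$. The second contains a move of $v$ with value $3$, at some time $e\in(c,d)$. All moves of $w$ between $c$ and $e$ have value $1$.

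For the edge $\{u,w\}$, between $c$ and $d$ there is a move of $w$ with value $2$, followed by a move of $u$. The former comes after $e$. So $u$ moves between $e$ and $d$.

For the edge $\{u,v\}$, the blocks of $v$ between the block containing $c$ and the next high block have values $1$ and $2$. So that high block, which belongs to $v$, has begun by time $e$. It contains a high move of $v$, and this move must come after $d$. Hence $u$ does not move between $e$ and $d$, a contradiction.
\end{proof}

Put $\ell_k=\lambda_{2k+1}$. Then $\ell_{k+7}=\lambda_{2k}$, and in particular $\ell_7=5$. For $h\in\omega^\omega$, call $x$ \emph{$h$-spaced} iff there are $m_0<m_1<\cdots$ such that, for all $k$,
\begin{equation}\label{spaced}
x\text{ vanishes on }[m_k,m_k+h(m_k)),\quad\text{and its maximum on }[m_k,m_{k+1})\text{ is }\ell_k.
\end{equation}

\begin{lem}\label{game}
For every Borel $G$-independent set $B$, there is $h$ such that $B$ contains no $h$-spaced point.
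\end{lem}

\begin{proof}
Consider the following game. Player I starts with a finite string $s$. In turn $k$, player II plays a number $n_k$, and I answers with a finite string $u_k$ that starts with $n_k$ zeros and has maximum $\ell_k$. Player I wins iff $s^\frown u_0{}^\frown u_1{}^\frown\cdots\in B$. This is a Borel game, so it is determined.

Suppose I has a winning strategy. Use it in two plays, producing $x$ and $y$ from the same $s$. Play turns $0,\dots,7$ for $x$. Then alternate between turn $k$ for $y$ and turn $k+8$ for $x$, for $k=0,1,\dots$. Let II always ask for enough zeros to pass the current length of the other sequence. The block values are $5,\ell_0,\ell_8,\ell_1,\ell_9,\dots$, which is the sequence $(\lambda_i)$. So $B$ contains an edge, a contradiction.

Hence II has a winning strategy. For each $m$, only finitely many partial plays following this strategy have produced a string of length $m$. Let $h(m)$ bound the replies of II to them. Every $h$-spaced point is then the outcome of a play following the strategy.
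\end{proof}

\begin{lem}\label{many}
If $\mathcal H\subseteq\omega^\omega$ and $|\mathcal H|<\mathfrak d$, then some $x\in Y$ is $h$-spaced for every $h\in\mathcal H$.
\end{lem}

\begin{proof}
A \emph{pattern} is a possibly empty sequence $(j_0,\dots,j_{r-1})$ of positive integers. An \emph{$h$-occurrence} of it in $x$ is a sequence $m_0<\dots<m_r$ such that $x$ vanishes on $[m_k,m_k+h(m_k))$ for $k\leq r$, and has maximum $j_k$ on $[m_k,m_{k+1})$ for $k<r$.

By induction on $j\leq5$, we find $x_j$ with entries $\leq j$ in which every pattern with entries $\leq j$ has arbitrarily late $h$-occurrences, for every $h\in\mathcal H$. Let $x_0$ be constantly $0$.

Given $x_j$, choose for each $h$ and each such pattern an increasing function $k$ with $k(m)>m$, such that every interval $[m,k(m))$ contains an $h$-occurrence together with its intervals of zeros. There are fewer than $\mathfrak d$ of these functions.

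If an infinite set $A$ meets $[m,k(m))$ for all large $m$, then its increasing enumeration is eventually dominated by $n\mapsto\tilde k^{2n}(0)$, where $\tilde k(m)=k(m+1)$. So we can choose an infinite $A$ that, for each of our functions $k$, misses infinitely many intervals $[m,k(m))$. Let $x_{j+1}$ equal $j+1$ on $A$, and agree with $x_j$ elsewhere.

Every pattern with entries $\leq j$ still has arbitrarily late $h$-occurrences in $x_{j+1}$. A pattern with entries $\leq j+1$ is a list of such patterns, separated by single entries $j+1$. Choose successive occurrences of these so far apart that a member of $A$ lies between any two. Together they form an occurrence of the whole pattern. This completes the induction.

The sequence $(\ell_k)$ contains infinitely many $5$'s. So the same gluing shows that $x_5$ satisfies (\ref{spaced}) for every $h\in\mathcal H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
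Part (a) follows from Lemmas \ref{triangle}, \ref{game} and \ref{many}.

For (b), take the closure of $G$ among pairs of distinct points of the Cantor space $\{0,\dots,5\}^\omega$. Its restriction to $Y$ is still $G$, and the complement of $Y$ is countable. So all its cliques are countable, and its Borel chromatic number is at least $\chi_B(G)$.

For (c), list as $(m_n,O_n)_{n\in\omega}$ all pairs $(m,O)$ in which $O$ is a finite asymmetric relation on $\omega^m$. Allow repetitions, and arrange that $m_n\leq n$. Join distinct $x,y\in\omega^\omega$ iff, for all $n$,
\[(x\res m_n,y\res m_n)\in O_n\ \Rightarrow\ x(n)<y(n),\]
and likewise with $x$ and $y$ exchanged. This graph is closed.

Suppose $x_0,\dots,x_{k-1}$ is a cycle, with $k\geq3$ and indices taken modulo $k$. Choose $m$ so that the sequences $x_i\res m$ are distinct. The relation $\{(x_i\res m,x_{i+1}\res m)\ |\ i<k\}$ is asymmetric, so it occurs in the list at some index $n$. Then $x_0(n)<x_1(n)<\dots<x_0(n)$, which is impossible.

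Let $B$ be a Borel independent set. We use the domination game of \cite{GRSS}. Player I starts with a finite sequence. Then, repeatedly, II plays a number and I appends a larger one. Player I wins iff the resulting sequence is in $B$.

Suppose I has a winning strategy, and run two plays in parallel from the same initial sequence. Make their first new entries different. At each later coordinate at most one inequality is required, and II can enforce it by asking for the smaller entry first. This gives an edge in $B$, a contradiction.

So II has a winning strategy. Taking the maximum of its replies over the finitely many possible initial sequences, we get $h_B:\omega^{<\omega}\to\omega$ such that no $x\in B$ satisfies $x(n)>h_B(x\res n)$ for all large $n$. Given fewer than $\mathfrak b$ such sets $B$, choose $h$ that dominates each $h_B$ outside a finite set. The point defined by $x(n)=h(x\res n)+1$ lies in none of them.
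\end{proof}

\begin{cor}\label{forest}
Let $H$ be a finite graph, and let $(\dagger)$ be the statement that every analytic graph with no subgraph isomorphic to $H$ has $\chi_B\leq\aleph_1$.
\begin{itemize}
\item[(a)] In the Miller model, $(\dagger)$ holds if $H$ is bipartite, and fails if $H$ contains a triangle.
\item[(b)] In the Laver model, $(\dagger)$ holds if and only if $H$ is a forest.
\end{itemize}
\end{cor}

\begin{proof}
By Corollary \ref{models} and Theorem \ref{examples}, it is enough to show that an analytic graph $G$ on $X$ that omits a forest with $k$ vertices is covered by Borel functions.

Let $A_0=X$, and let $A_{i+1}$ be the set of points with uncountably many neighbors in $A_i$. These sets decrease and are analytic \cite[29.19]{Kec}. We have $A_k=\emptyset$, since otherwise the forest could be embedded greedily.

Put $B_k=\emptyset$. Given a Borel set $B_{i+1}\supseteq A_{i+1}$, consider the following property of a set $A$: every point outside $B_{i+1}$ has only countably many neighbors in $A$. It is $\boldsymbol\Pi^1_1$ on $\boldsymbol\Sigma^1_1$, and it holds for $A_i$. By the first reflection theorem \cite[35.10]{Kec}, it holds for some Borel $B_i\supseteq A_i$.

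The relation $R=\bigcup_{i<k}G\cap((X\setminus B_{i+1})\times B_i)$ is analytic and has countable vertical sections. Given an edge, let $i$ be least such that one of its ends lies outside $B_{i+1}$. Both ends lie in $B_i$, so the edge is in $R\cup R^{-1}$. Hence $G$ is covered by Borel functions.
\end{proof}

\section{An application to regularity properties}\label{reg}

A set is \emph{Laver measurable} iff every Laver tree has a Laver subtree whose branches lie all inside it or all outside it. Silver measurability is defined in the same way from Silver trees. It is shown in \cite{BG} that Laver measurability of all $\boldsymbol\Sigma^1_2$ sets does not imply Silver measurability of all $\boldsymbol\Delta^1_2$ sets. Theorem \ref{main} gives a stronger statement.

\begin{cor}\label{transversal}
After any iteration of Laver or Miller forcing over $L$, every countable Borel equivalence relation $E$ coded in $L$ has a $\boldsymbol\Delta^1_2$ transversal.
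\end{cor}

\begin{proof}
Let $(B_\xi)_{\xi<\omega_1}$ list the Borel sets coded in $L$ that meet each $E$-class at most once, in the $<_L$-order of their codes. By Theorem \ref{main}, they cover the space. Let $T$ be the set of those $x$ that belong to the first $B_\xi$ meeting $[x]_E$. This is a transversal.

Since $<_L$ is a good $\Sigma^1_2$ well-order, the set of reals in $L$ that code an initial segment $(B_\eta)_{\eta\leq\xi}$ of the list is $\boldsymbol\Sigma^1_2$. Given such a real, the statement that $x\in B_\xi$ and that no earlier $B_\eta$ meets $[x]_E$ is $\boldsymbol\Pi^1_1$. So $T$ is $\boldsymbol\Sigma^1_2$. Its complement is also $\boldsymbol\Sigma^1_2$, since $x\notin T$ iff some other point of $[x]_E$ is in $T$.
\end{proof}

After the Laver iteration of length $\omega_1$ over $L$, there is a dominating real over every $L[a]$. So all $\boldsymbol\Sigma^1_2$ sets are Laver measurable \cite[Theorem 4.1]{BL}, while Corollary \ref{transversal} holds. To recover the separation from \cite{BG}, let $E$ be eventual equality on $2^\omega$. The points that differ from their representative in an even number of places form a $\boldsymbol\Delta^1_2$ set. It is not Silver measurable, because every Silver tree has two branches that differ in exactly one place.

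\section{Questions}\label{questions}

The hypotheses of Theorem \ref{main} are sufficient but not necessary: a complete bipartite graph between two perfect sets has Borel chromatic number $2$. We do not have an exact description of the analytic graphs with $\chi_B\leq\aleph_1$ in either model. For finite forbidden subgraphs, Corollary \ref{forest} is complete in the Laver model but leaves a gap in the Miller model.

\begin{quest}
For which triangle-free, non-bipartite finite graphs $H$ does $(\dagger)$ hold in the Miller model?
\end{quest}

Our acyclic example is defined on a space that is not $\sigma$-compact.

\begin{quest}
In the Laver model, does every $F_\sigma$ graph on the Cantor space without a perfect biclique satisfy $\chi_B\leq\aleph_1$?
\end{quest}

\end{document}
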